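\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Automorphisms isotopic to the identity]{Complex manifolds with many\\
automorphisms isotopic to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

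\maketitle

Hurwitz proved that an automorphism of a curve of genus $\geq 2$ is determined
by its action on homology. This is the reason why Teichm\"uller space is a
manifold, even though the moduli space of curves is not. Teichm\"uller space
makes sense in every dimension, and its local structure is again governed by
the biholomorphisms that topology does not detect. We refer to
\cite{cat, mee-stack} for this theory.

Let $X$ be a compact complex manifold. We are concerned with the following:
$$
\mbox{\it How many automorphisms of $X$ can be isotopic to the identity?}
$$
The answer is measured by two subgroups of the complex Lie group $\Aut(X)$.
\begin{enumerate}
\item[$\bullet$] (Holomorphic isotopy) $\Aut^0(X)$ is the identity component.
\item[$\bullet$] (Smooth isotopy) $\Aut^1(X)$ consists of the automorphisms
that are isotopic to the identity through diffeomorphisms.
\end{enumerate}
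In the K\"ahler case these groups nearly agree.

\begin{thm}[\cite{fuj, lie}]\label{kahler.thm}
If $X$ is a compact K\"ahler manifold, then the group $\Aut^1(X)/\Aut^0(X)$
is finite.
\end{thm}

Meersseman \cite{mee-note} constructed non-K\"ahler threefolds for which
$\Aut^1(X)$ is disconnected. The groups $\Aut^1(X)$ are the isotropy groups of
his Teichm\"uller stack, and his work raises the following problem.

\begin{ques}\label{main.ques}
Can $\Aut^1(X)$ have infinitely many connected components?
\end{ques}

We show that it can, already for simply connected threefolds without
holomorphic vector fields. The component group need not be amenable, and it
need not be finitely generated.

\begin{thm}\label{main.thm}
There are compact complex threefolds $X_1$ and $X_2$, without nonzero
holomorphic vector fields, that have the following properties.
\begin{enumerate}
\item $X_1$ is simply connected, and $\Aut^1(X_1)$ contains the $(2,3,7)$
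triangle group as a subgroup of finite index. In particular, it contains
nonabelian free groups.
\item $\Aut(X_2)$ is finitely generated, but $\Aut^1(X_2)$ is not.
\end{enumerate}
\end{thm}

One might hope that Teichm\"uller space behaves well at least where there are
no automorphisms. For a closed smooth manifold $Y$, let $\Teich(Y)$ be the set
of complex structures on $Y$, with the $C^\infty$ topology, modulo
diffeomorphisms isotopic to the identity. For a complex structure $J$, the
Kuranishi family \cite{kur} gives a continuous map of germs
$\Kur(Y,J)\to \Teich(Y)$. Catanese \cite{cat} studied when this map is a local
homeomorphism. Our second result shows that it can be very far from injective
even if $\Aut(Y,J)$ is trivial.

\begin{thm}\label{teich.thm}
There is a closed, simply connected $6$-manifold $Y$ and an uncountable set
${\mathcal J}$ of pairwise non-biholomorphic complex structures on $Y$ such
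that the following hold for all $J,J'\in{\mathcal J}$.
\begin{enumerate}
\item $\Aut(Y,J)$ is the trivial group.
\item Every open subset of $\Teich(Y)$ that contains $[J]$ also contains
$[J']$. Thus $\Teich(Y)$ is not a $T_0$-space.
\item Every neighborhood of the base point of $\Kur(Y,J)$ contains infinitely
many points that map to $[J]\in\Teich(Y)$.
\end{enumerate}
\end{thm}

In higher dimensions we also obtain lattices of higher rank.

\begin{thm}\label{lattice.thm}
Let $G\neq\{1\}$ be a connected complex Lie group with trivial center and
$\Gamma\subset G$ a cocompact lattice. There is a compact complex manifold $X$
such that $\Aut^0(X)$ is trivial and $\Aut^1(X)$ contains the commutator
subgroup $[\Gamma,\Gamma]$.
\end{thm}

For $G=\PGL_3(\CC)$ such lattices exist \cite{bor} and have property (T)
\cite{kaz}, so $[\Gamma,\Gamma]$ has finite index in $\Gamma$. Hence
$\Aut^1(X)/\Aut^0(X)$ can contain an infinite Kazhdan group.

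\begin{rem}
Theorem \ref{kahler.thm} holds because the graphs of the automorphisms in
question are homologous cycles, and so have the same volume for a K\"ahler
metric. By contrast, $X_1\times X_1$ contains infinitely many rigid complex
submanifolds that are smoothly isotopic to the diagonal.
\end{rem}

\begin{rem}
For complex tori and hyperk\"ahler manifolds, the {\it moduli} space is known
to have points that no open set distinguishes \cite{ver}. There the cause is
an ergodic action of the mapping class group on a well behaved Teichm\"uller
space. In Theorem \ref{teich.thm} the identifications come from
diffeomorphisms isotopic to the identity, so they are already present in
$\Teich(Y)$.
\end{rem}

\begin{say}[Plan of the argument]
Suppose that a connected group $G$ acts on a compact complex manifold $M$ and
that a point $x\in M$ has an infinite discrete stabilizer $\Delta$. Blowing up
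$x$ destroys the action of $G$ and keeps the action of $\Delta$. An element of
$\Delta$ then acts, up to isotopy, by moving the center of the blow-up around
a loop in the orbit of $x$. If this loop is contractible in $M$, the element
is isotopic to the identity. This is explained in Section \ref{iso.sect}.

We therefore need an orbit with large fundamental group inside a manifold with
small fundamental group. In Section \ref{klein.sect} we use equivariant
compactifications of $\Delta\backslash\PGL_2(\CC)$, where $\Delta$ is a
Kleinian group with torsion. The elliptic elements act freely on
$\PGL_2(\CC)$, but they can have fixed points at infinity, and then they die
in the fundamental group of the compactification.

In Section \ref{teich.sect} we blow up a second point. The resulting map to
Teichm\"uller space is constant on the double cosets of $\Delta$, and the
mixing of the geodesic flow makes these accumulate on each other.
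Theorem \ref{lattice.thm} is proved in Section \ref{lattice.sect}.

Several of these ingredients are known. Equivariant compactifications of
$\Delta\backslash\PGL_2(\CC)$ were studied by Guillot \cite{gui}; see also
\cite{kul, lar} for compact quotients of domains in $\PP^3$. Blowing up in
order to cut an automorphism group down to a stabilizer was used in
\cite{les, din-ogu} to obtain automorphism groups that are not finitely
generated. Moving a point around a loop is the point pushing construction of
\cite{bir}.
\end{say}

\section{Isotopies from group actions}\label{iso.sect}

\begin{say}[Parallel transport]\label{transport.say}
Let $p:{\mathcal X}\to B$ be a proper submersion of smooth manifolds, with
fibers $X_b$. Choose an Ehresmann connection. A piecewise smooth path from $b$
to $b'$ then gives a diffeomorphism $X_b\to X_{b'}$. A homotopy of paths with
fixed end points gives an isotopy between the corresponding diffeomorphisms.

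Assume that a Lie group $G$ acts on ${\mathcal X}$ and on $B$, and that $p$ is
equivariant. Let $g_t$, for $0\leq t\leq 1$, be a smooth path in $G$ with
$g_0=1$. Let $P_t:X_b\to X_{g_tb}$ be the parallel transport along the path
$s\mapsto g_sb$, $0\leq s\leq t$. Then $P_t^{-1}\circ g_t$ is an isotopy of
$X_b$ that starts at the identity. Hence
$$
g_1:X_b\to X_{g_1b}\quad\mbox{is isotopic to}\quad P_1:X_b\to X_{g_1b}.
\eqno{(\ref{transport.say}.1)}
$$
\end{say}

\begin{lem}\label{push.lem}
Let a Lie group $G$ act by biholomorphisms on a compact complex manifold $M$.
Let $x\in M$ and let $g_t$ be a smooth path in $G$ such that $g_0=1$ and
$g_1x=x$. If the loop $t\mapsto g_tx$ is contractible in $M$, then $g_1$
induces an element of $\Aut^1(\Bl_xM)$.
\end{lem}

\begin{proof}
Let ${\mathcal X}$ be the blow-up of $M\times M$ along the diagonal. The first
projection ${\mathcal X}\to M$ is a $G$-equivariant proper submersion, and its
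fiber over $m$ is $\Bl_mM$. By (\ref{transport.say}.1), the action of $g_1$ on
$\Bl_xM$ is isotopic to parallel transport along a contractible loop. The
latter is isotopic to the identity.
\end{proof}

We compute fundamental groups with the following result of Armstrong.

\begin{thm}[\cite{arm}]\label{arm.thm}
Let a group $\Delta$ act properly discontinuously on a connected, simply
connected manifold $V$. Let $\Delta_0$ be the subgroup generated by the
elements that have a fixed point. Then
$\pi_1(\Delta\backslash V)\cong\Delta/\Delta_0$. \qed
\end{thm}

\section{Threefolds from Kleinian groups}\label{klein.sect}

In this section and the next, $G:=\PGL_2(\CC)$.

\begin{say}[Kleinian groups]\label{klein.say}
The facts that we use can be found in \cite{mas}.

The group $G$ acts on hyperbolic space $\HH^3$ and on its boundary $\PP^1$.
Let $\Delta\subset G$ be a nonelementary discrete subgroup, possibly with
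torsion. Let $\Lambda\subset\PP^1$ be its limit set and
$\Omega:=\PP^1\setminus\Lambda$. Then $\Delta$ acts properly discontinuously
on $\HH^3\cup\Omega$. From now on we assume that
$$
\Omega\neq\emptyset\quad\mbox{and}\quad
\Delta\backslash(\HH^3\cup\Omega)\ \mbox{is compact}.
\eqno{(\ref{klein.say}.1)}
$$
Let $\Delta_0\subset\Delta$ be the normal subgroup generated by the elements
that have a fixed point in $\Omega$.

Since $\Delta$ contains a nonabelian free group, it is Zariski dense in the
complex algebraic group $G$. Let $N$ be the normalizer of $\Delta$ in $G$. The
identity component of $N$ centralizes $\Delta$, hence also $G$, so $N$ is
discrete. As $N$ preserves $\Lambda$, its limit set is again $\Lambda$. Thus
$N$ acts properly discontinuously on $\HH^3\cup\Omega$, and
(\ref{klein.say}.1) implies that $[N:\Delta]<\infty$.
\end{say}

Theorem \ref{main.thm} is a consequence of the next, more precise, statement.

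\begin{thm}\label{klein.thm}
For $\Delta$ as in (\ref{klein.say}) there is a compact complex threefold $X$
with the following properties.
\begin{enumerate}
\item $\pi_1(X)\cong\Delta/\Delta_0$.
\item $\Aut(X)\cong N$. In particular, $X$ has no nonzero holomorphic vector
fields.
\item Under this isomorphism, $\Delta_0\subset\Aut^1(X)$.
\item If $\Delta/\Delta_0$ has trivial center, then
$\Aut^1(X)\cap\Delta=\Delta_0$. Hence $\Delta_0$ has finite index in
$\Aut^1(X)$.
\end{enumerate}
\end{thm}

\begin{say}[The threefold $M$]\label{M.say}
Let $P\cong\PP^3$ be the projective space of $2\times2$ matrices and
$Q\subset P$ the quadric $(\det=0)$. Then $P\setminus Q=G$, and
$A\mapsto(\im A,\ker A)$ identifies $Q$ with $\PP^1\times\PP^1$. For
$p\in\PP^1$ let $L_p\subset Q$ be the line of matrices with image $p$. Left
multiplication by $g\in G$ maps $L_p$ to $L_{gp}$, and right multiplication
preserves every $L_p$. Set
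$$
U:=P\setminus\textstyle{\bigcup_{p\in\Lambda}}L_p.
$$

Identify $\HH^3\cup\PP^1$ with the space of nonzero positive semidefinite
Hermitian matrices up to scale. The map
$$
\mu:P\to\HH^3\cup\PP^1,\qquad A\mapsto AA^*
$$
is continuous and equivariant for left multiplication, and
$U=\mu^{-1}(\HH^3\cup\Omega)$. Since $P$ is compact, the restriction
$\mu:U\to\HH^3\cup\Omega$ is proper. Thus $\Delta$ acts properly
discontinuously on $U$ by left multiplication, and the quotient is compact.

The action is free on $G$. For $p\in\Omega$ the stabilizer $\Delta_p$ is a
finite group that fixes a point of $\PP^1$, so it is cyclic. In a suitable
basis $p$ is spanned by the first basis vector and $\Delta_p$ is generated by
$\operatorname{diag}(1,\zeta)$ for a root of unity $\zeta$. This element
multiplies the second row of a matrix by $\zeta$, and $L_p$ is the locus where
the second row vanishes. So near every point of $L_p$ there are coordinates
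such that $L_p=(u=v=0)$ and the action is
$$
(s,u,v)\mapsto(s,\zeta u,\zeta v).
\eqno{(\ref{M.say}.1)}
$$
The points $p\in\Omega$ with $\Delta_p\neq\{1\}$ form a closed discrete subset
of $\Omega$. Let $\hat U\to U$ be the blow-up of all the corresponding lines
$L_p$. In the coordinates $(s,u,v/u)$ on $\hat U$, the map (\ref{M.say}.1)
becomes a complex reflection, and the same holds in the other chart. Therefore
$$
M:=\Delta\backslash\hat U
$$
is a smooth compact complex threefold. It contains $M^0:=\Delta\backslash G$
as an open subset, and $D:=M\setminus M^0$ is a divisor.

Right multiplication lifts to $\hat U$ and descends to $M$. We write it as a
left action, so that
$$
g\cdot\Delta h:=\Delta hg^{-1}\quad\mbox{on $M^0$}.
$$
The only open orbit is $M^0$. The stabilizer of the point
$x:=\Delta\cdot1\in M^0$ is $\Delta$. The action is faithful since $G$ is
simple.
\end{say}

\begin{lem}\label{pi1.lem}
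The universal cover of $M$ is $\tilde M:=\Delta_0\backslash\hat U$, with deck
group $\Delta/\Delta_0$.
\end{lem}

\begin{proof}
Since $P$ is simply connected and $Q$ is smooth and connected, $\pi_1(G)$ is
normally generated by a small loop around $Q$ at any one of its points. We
choose this point in $Q\cap U$, which is not empty. Then the loop is
contractible in $U$. The map $\pi_1(G)\to\pi_1(U)$ is surjective because
$U\setminus G$ is a hypersurface in $U$. Thus $U$ is simply connected, and so
is its blow-up $\hat U$.

The elements of $\Delta$ that have a fixed point on $\hat U$ are exactly those
that have a fixed point in $\Omega$. Hence $\tilde M$ is simply connected by
(\ref{arm.thm}), and $\Delta/\Delta_0$ acts freely and properly
discontinuously on it, with quotient $M$.
\end{proof}

In order to find all automorphisms, we extend analytic objects from $U$ to
$P$. There they become algebraic, and invariance under $\Delta$ implies
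invariance under $G$. Let $Q'\subset Q$ be the union of the lines $L_p$ such
that $p\in\Omega$ and $\Delta_p=\{1\}$. It is a nonempty open subset of $Q$,
and $G\cup Q'\to M$ is a local biholomorphism.

\begin{lem}\label{autM.lem}
We have $\Aut^0(M)=G$. The automorphisms of $M$ are exactly the extensions of
the maps
$$
\Delta h\mapsto\Delta nhk\qquad(n\in N,\ k\in G).
\eqno{(\ref{autM.lem}.1)}
$$
\end{lem}

\begin{proof}
A holomorphic vector field on $M$ pulls back to a $\Delta$-invariant
holomorphic vector field $\xi$ on $G\cup Q'$. In a coordinate polydisc where
$Q=(z_1=0)$, expand the components of $\xi$ into Laurent series in $z_1$. The
coefficients are holomorphic functions of $z_2,z_3$. If those of negative
degree vanish on a nonempty open set, they vanish identically. Thus the set of
points of $Q$ near which $\xi$ extends is open and closed. It contains $Q'$,
so $\xi$ extends to $P$.

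Left multiplication gives an algebraic representation of $G$ on $H^0(P,T_P)$.
Since $\Delta$ is Zariski dense, $\xi$ is left invariant on $G$. It is
therefore the generator of a one parameter group of right translations. This
shows that $\Aut^0(M)=G$.

Any $\phi\in\Aut(M)$ normalizes $\Aut^0(M)$, and every holomorphic
automorphism of the group $G$ is inner. After composing $\phi$ with an element
of $G$, we may assume that $\phi$ commutes with $G$. Then $\phi$ preserves the
open orbit, so $\phi(x)=\Delta n$ for some $n\in G$. The points $x$ and
$\phi(x)$ have the same stabilizer, hence $n\in N$, and
$\phi(\Delta h)=\Delta nh$ by equivariance. Conversely, left multiplication by
$n\in N$ preserves $U$ and permutes the lines that were blown up, so it
induces an automorphism of $M$.
\end{proof}

\begin{lem}\label{surface.lem}
Every irreducible compact analytic surface $S\subset M$ is contained in $D$.
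No such surface is isomorphic to $\PP^2$.
\end{lem}

\begin{proof}
We use the theorem of Thullen--Remmert--Stein \cite{rem-ste}: if $Q$ is an
irreducible $d$-dimensional analytic subset of a complex manifold $P$ and $T$
is a closed analytic subset of $P\setminus Q$ of pure dimension $d$ whose
closure is analytic near one point of $Q$, then the closure of $T$ is analytic
in $P$.

Assume that $S\not\subset D$ and let $T\subset G$ be the preimage of
$S\cap M^0$. Near a point of $Q'$ the closure $\bar T$ is the preimage of $S$,
so it is analytic there. Thus $\bar T\subset P$ is analytic, and it is an
algebraic surface by Chow's theorem. Its stabilizer under left multiplication
is Zariski closed and contains $\Delta$, so it equals $G$. Since
$T\neq\emptyset$, we get $G\subset\bar T$, which is impossible.

Thus $S$ is a component of $D$, and so it is $G$-invariant. The preimage of
$D$ in $\hat U$ maps holomorphically to $Q$ and then, by $A\mapsto\ker A$, to
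$\PP^1$. The composite is $\Delta$-invariant, so it induces a continuous
$G$-equivariant map $\kappa:S\to\PP^1$. Equivariance implies that $\kappa$ is
surjective. If $S$ is smooth, then $\kappa$ is holomorphic outside a proper
analytic subset, hence everywhere by Riemann's extension theorem. There is no
surjective holomorphic map $\PP^2\to\PP^1$.
\end{proof}

\begin{prop}\label{blowup.prop}
Let $F,F'\subset M^0$ be finite sets. Every biholomorphism
$\Bl_FM\to\Bl_{F'}M$ is induced by an automorphism of $M$ that maps $F$ onto
$F'$.
\end{prop}

\begin{proof}
By (\ref{surface.lem}), no compact surface in $M$ passes through a point of
$F$, and the exceptional divisors are the only surfaces in $\Bl_FM$ that are
isomorphic to $\PP^2$. The same holds for $F'$. Hence a biholomorphism matches
up the exceptional divisors. It descends to a homeomorphism of $M$ that is
biholomorphic outside a finite set, and therefore biholomorphic everywhere.
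\end{proof}

\begin{say}[Proof of Theorem \ref{klein.thm}]\label{klein.pf}
Set $X:=\Bl_xM$. Blowing up does not change the fundamental group, so
(\ref{klein.thm}.1) follows from (\ref{pi1.lem}).

By (\ref{blowup.prop}), $\Aut(X)$ is the stabilizer of $x$ in $\Aut(M)$. The
map (\ref{autM.lem}.1) fixes $x$ if and only if $nk\in\Delta$. In this case
$k\in N$ and $\Delta nhk=\Delta k^{-1}hk$. Thus the stabilizer consists of the
maps
$$
c_n:\Delta h\mapsto\Delta nhn^{-1}\qquad(n\in N).
\eqno{(\ref{klein.pf}.1)}
$$
The differential of $c_n$ at $x$ is $\operatorname{Ad}(n)$, so the
homomorphism $n\mapsto c_n$ is injective. This proves (\ref{klein.thm}.2).

For $\delta\in\Delta$, the map $c_\delta$ is the action of $\delta\in G$.
Choose a smooth path $g_t$ from $1$ to $\delta$ in $G$. The loop
$t\mapsto g_t\cdot x$ lifts to the path $t\mapsto\Delta_0g_t^{-1}$ in
$\tilde M$. If $\delta\in\Delta_0$ then this path is closed, so the loop is
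contractible in $M$. Now (\ref{push.lem}) gives (\ref{klein.thm}.3).

For the last claim write $\pi:=\Delta/\Delta_0$. The preimage of $x$ in
$\tilde M$ is the subset $\pi\subset\Delta_0\backslash G$. The universal cover
$\tilde X$ of $X$ is the blow-up of $\tilde M$ at these points. Let $E_a$, for
$a\in\pi$, be the exceptional divisors and let $\ell_a\subset E_a$ be a line.
The intersection number $(\ell_a\cdot E_b)$ is $-1$ if $a=b$ and $0$
otherwise. Hence the classes $[\ell_a]\in H_2(\tilde X,\ZZ)$ are distinct.

Take $\delta\in\Delta$, with image $\bar\delta\in\pi$. Right multiplication by
$\delta^{-1}$ gives a lift $\tilde c$ of $c_\delta$ to $\tilde X$. It commutes
with the deck group and maps $E_a$ to $E_{a\bar\delta^{-1}}$. Assume that
$c_\delta\in\Aut^1(X)$. Lifting an isotopy from the identity to $c_\delta$, we
obtain a second lift $f$ that commutes with the deck group and acts trivially
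on $H_2(\tilde X,\ZZ)$. We have $f=z\circ\tilde c$ for some $z\in\pi$. Both
lifts commute with $\pi$, so $z$ is central, hence $z=1$. Thus
$[\ell_1]=f_*[\ell_1]=[\ell_{\bar\delta^{-1}}]$, which means that
$\delta\in\Delta_0$. The statement about the index follows from
$[N:\Delta]<\infty$. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{main.thm}]
For $X_1$ we take the $(2,3,7)$ triangle group $\Delta\subset\PSL_2(\RR)$. It
is a cocompact Fuchsian group, so $\Omega$ is the union of the upper and lower
half planes and (\ref{klein.say}.1) holds. It is generated by rotations about
points of the upper half plane, hence $\Delta_0=\Delta$. Thus
(\ref{klein.thm}) gives (\ref{main.thm}.1).

For $X_2$ choose pairwise disjoint closed round discs $B_1,\dots,B_4$ inside
the open unit disc. Let $a\in G$ map the exterior of $B_1$ onto the interior
of $B_2$, and let $b\in G$ map the exterior of $B_3$ onto the interior of
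$B_4$. Set $\sigma(z):=1/z$. The eight discs $B_i,\sigma(B_i)$ are pairwise
disjoint, so $a,b,\sigma a\sigma,\sigma b\sigma$ freely generate a classical
Schottky group. This group is normalized by $\sigma$ and has index $2$ in
$$
\Delta:=\langle\sigma,a,b\rangle\cong(\ZZ/2)*\ZZ*\ZZ.
$$
Hence $\Delta$ is discrete and satisfies (\ref{klein.say}.1).

The fixed points $\pm1$ of $\sigma$ lie outside the eight discs, so they are
in $\Omega$. Conversely, a nontrivial element with a fixed point in $\Omega$
has finite order, so it is conjugate to $\sigma$. Thus $\Delta_0$ is the
normal closure of $\sigma$, and $\Delta/\Delta_0$ is the free group on $a,b$.
The latter has trivial center.

The group $\Delta_0$ is the free product of the groups
$\langle w\sigma w^{-1}\rangle$, where $w$ runs through $\langle a,b\rangle$.
Its abelianization is an infinite direct sum of copies of $\ZZ/2$, so it is
not finitely generated. By (\ref{klein.thm}.4) it has finite index in
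$\Aut^1(X_2)$, which is therefore not finitely generated either. On the other
hand, $\Aut(X_2)\cong N$ contains the finitely generated group $\Delta$ with
finite index. \qed
\end{say}

\section{Teichm\"uller space}\label{teich.sect}

Let $\Delta\subset H:=\PSL_2(\RR)$ be the $(2,3,7)$ triangle group and $M$ the
simply connected threefold constructed from it in (\ref{M.say}).

\begin{defn}\label{tau.defn}
Let $B$ be the complement of the diagonal in $M\times M$. The diagonal has
real codimension $6$, so $B$ is simply connected. Blowing up the two
tautological sections of $B\times M\to B$, we get a $G$-equivariant proper
holomorphic submersion ${\mathcal Y}\to B$. Its fiber over $(m,m')$ is
$\Bl_{\{m,m'\}}M$.

Let $Y$ be the smooth manifold underlying one of the fibers. It is closed and
simply connected. Parallel transport identifies every fiber with $Y$, uniquely
up to isotopy. This gives a map
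$$
\tau:B\to\Teich(Y).
$$
It is continuous, since radial parallel transport trivializes ${\mathcal Y}$
smoothly over any coordinate ball. By (\ref{transport.say}.1), it is constant
on the $G$-orbits.

For $g\in G\setminus\Delta$ let $Y_g$ be the fiber over $(x,\Delta g)$ and set
$t(g):=\tau(x,\Delta g)$. An element $\delta\in\Delta\subset G$ maps
$(x,\Delta g)$ to $(x,\Delta g\delta^{-1})$. Therefore
$$
t(\delta g\delta')=t(g)\quad\mbox{for all $\delta,\delta'\in\Delta$}.
\eqno{(\ref{tau.defn}.1)}
$$
\end{defn}

\begin{lem}\label{generic.lem}
The manifolds $Y_g$ have the following properties.
\begin{enumerate}
\item For every $g$ there are only countably many $g'$ such that
$Y_{g'}\cong Y_g$.
\item There is a countable union $Z$ of proper algebraic subsets of $G$ such
that $\Aut(Y_g)$ is trivial for $g\notin Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{blowup.prop}) and (\ref{autM.lem}), an isomorphism $Y_g\to Y_{g'}$ is
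induced by a map $\phi(\Delta h)=\Delta nhk$ that sends $\{x,\Delta g\}$ to
$\{x,\Delta g'\}$. If $\phi$ fixes $x$, then $\phi=c_m$ for some $m\in N$ by
(\ref{klein.pf}.1), and
$$
g'=\delta mgm^{-1}\quad\mbox{for some $\delta\in\Delta$}.
\eqno{(\ref{generic.lem}.3)}
$$
Otherwise $ngk\in\Delta$ and $g'\in\Delta nk$. Eliminating $k$ gives
$$
g'=n_1g^{-1}n_2\quad\mbox{for some $n_1,n_2\in N$}.
\eqno{(\ref{generic.lem}.4)}
$$
Since $N$ is countable, (\ref{generic.lem}.1) follows.

Now set $g'=g$ and view these as algebraic equations in $g$. If
(\ref{generic.lem}.3) holds identically, then $\delta=1$ and $m$ is central,
so $m=1$. If (\ref{generic.lem}.4) held identically, then $n_1n_2=1$ and
$g\mapsto g^{-1}$ would be a homomorphism of $G$, which is false. We can thus
take $Z$ to be the union of $\Delta$, of the solution sets of
(\ref{generic.lem}.3) with $m\neq1$, and of the solution sets of
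(\ref{generic.lem}.4).
\end{proof}

Let $r\in G$ be the rotation $z\mapsto iz$. The double coset $HrH$ is disjoint
from $H$, hence from $\Delta$.

\begin{lem}\label{dense.lem}
There is an uncountable set $R\subset HrH\setminus Z$ such that
$\Delta g\Delta$ is dense in $HrH$ for every $g\in R$.
\end{lem}

\begin{proof}
Consider the real analytic map
$$
\Phi:H\times H\to G,\qquad(h,h')\mapsto hr{h'}^{-1},
$$
whose image is $HrH$. Let $a_s\in H$ be the map $z\mapsto e^sz$. It commutes
with $r$, so
$$
\Phi(\delta ha_s,\delta'h'a_s)=\delta\,\Phi(h,h')\,{\delta'}^{-1}
\quad\mbox{for $\delta,\delta'\in\Delta$ and $s\in\RR$}.
\eqno{(\ref{dense.lem}.1)}
$$
The geodesic flow $\Delta h\mapsto\Delta ha_s$ on $\Delta\backslash H$ is
mixing for the invariant probability measure \cite{how-moo}. Therefore the
diagonal flow on $(\Delta\backslash H)\times(\Delta\backslash H)$ is ergodic,
and almost every one of its orbits is dense. In other words, for almost every
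$(h,h')$ the points $(\delta ha_s,\delta'h'a_s)$ are dense in $H\times H$. By
(\ref{dense.lem}.1), the set $\Delta\Phi(h,h')\Delta$ is then dense in $HrH$.

The image of $\Phi$ contains $Hr$, which is Zariski dense in $G$. So the
preimage of a proper algebraic subset of $G$ is a proper real analytic subset
of the connected manifold $H\times H$, and it has measure zero. This shows
that $\Phi^{-1}(Z)$ has measure zero, and so does every fiber of $\Phi$. Thus
the pairs $(h,h')$ whose image has both required properties form a set of full
measure, and the image $R$ of this set is uncountable.
\end{proof}

\begin{say}[Proof of Theorem \ref{teich.thm}]
By (\ref{generic.lem}.1) there is an uncountable subset $R'\subset R$ such
that the manifolds $Y_g$, for $g\in R'$, are pairwise non-biholomorphic. For
each $g\in R'$ choose a complex structure on $Y$ that represents $t(g)$, and
let ${\mathcal J}$ be the set of these. Then (\ref{teich.thm}.1) holds by
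(\ref{generic.lem}.2).

Let $g,g'\in R'$ and let $V\subset\Teich(Y)$ be an open set containing $t(g)$.
Then $t^{-1}(V)$ is an open neighborhood of $g$ in $G$, so it meets
$\Delta g'\Delta$ by (\ref{dense.lem}). Now (\ref{tau.defn}.1) shows that
$t(g')\in V$. This is (\ref{teich.thm}.2).

Finally fix $g\in R'$. Over a small ball $O$ around $g$, the family
$\{Y_h: h\in O\}$ is pulled back from the Kuranishi family by a holomorphic
map $\psi:O\to\Kur(Y_g)$, and the identification is the identity on the fiber
over $g$. Two trivializations of a family over a ball that agree on one fiber
are isotopic on every fiber. Hence the composite of $\psi$ with
$\Kur(Y_g)\to\Teich(Y)$ equals $t$.

The analytic set $\psi^{-1}(\psi(g))$ is countable by (\ref{generic.lem}.1),
so it is discrete. Since $HrH$ has no isolated points, (\ref{dense.lem}) gives
a sequence $g_j\in\Delta g\Delta\setminus\{g\}$ converging to $g$. Then
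$\psi(g_j)\to\psi(g)$, and $\psi(g_j)\neq\psi(g)$ for $j\gg1$. All the points
$\psi(g_j)$ map to $t(g_j)=t(g)$, which proves (\ref{teich.thm}.3). \qed
\end{say}

\section{Lattices}\label{lattice.sect}

If $\Gamma\subset G$ is cocompact, then $G/\Gamma$ has no boundary along which
loops could be contracted. We make the fundamental group abelian by passing to
a symmetric square instead.

\begin{say}[Proof of Theorem \ref{lattice.thm}]
Let $S$ be a K3 surface and set $W:=(G/\Gamma)\times S$, where $G$ acts on the
first factor only. The tangent bundle of $G/\Gamma$ is trivialized by the Lie
algebra ${\mathfrak g}$ of $G$, and $H^0(S,T_S)=0$. Thus
$H^0(W,T_W)={\mathfrak g}$.

Blow up the diagonal of $W\times W$ and let $M$ be the quotient by the
involution $\iota$ that exchanges the factors. The fixed locus of $\iota$ is
the exceptional divisor, so $M$ is smooth. The image $E\subset M$ of this
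divisor is the bundle of tangent lines of $W$. The group $G$ acts on $M$, and
the projection $E\to G/\Gamma$ is equivariant. The kernel of the action on
$G/\Gamma$ is discrete and normal, hence central, hence trivial. So $G$ acts
faithfully on $M$.

Let $\tilde W$ be the universal cover of $W$ and set $\pi:=\pi_1(W)$. Blow up
the preimage of the diagonal in $\tilde W\times\tilde W$. The result is simply
connected, and $M$ is its quotient by
$(\pi\times\pi)\rtimes\langle\iota\rangle$. Since $\iota$ has fixed points,
(\ref{arm.thm}) shows that $\pi_1(M)$ is a quotient of this group in which
$\iota$ becomes trivial. In such a quotient $(a,1)$ equals $(1,a)$, so it
commutes with every $(b,1)$. Therefore $\pi_1(M)$ is abelian.

Choose $s\in S$ and a line in $T_sS$. It is a tangent line of $W$ at
$(1\cdot\Gamma,s)$, so it defines a point $x\in E$. The stabilizer of $x$ in
$G$ is $\Gamma$. Set $X:=\Bl_xM$. Then $\Gamma$ acts faithfully on $X$.

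The map $\pi_1(G/\Gamma)\to\Gamma$ is surjective. So every
$\gamma\in[\Gamma,\Gamma]$ is the end point of a smooth path $g_t$ starting at
$1$ such that the loop $g_t\Gamma$ is a product of commutators in
$\pi_1(G/\Gamma)$. The image of this loop under the orbit map
$G/\Gamma\to M$ is $g_tx$. It is contractible because $\pi_1(M)$ is abelian.
By (\ref{push.lem}) we obtain that $\gamma\in\Aut^1(X)$.

It remains to show that every holomorphic vector field $\xi$ on $X$ is zero.
The normal bundle of the exceptional divisor of $X\to M$ has no nonzero
sections, so $\xi$ is tangent to this divisor. Hence it comes from a vector
field on $M$ that vanishes at $x$. The latter lifts to the complement of the
diagonal in $W\times W$, and extends across the diagonal by Hartogs' theorem.
The extension is $\iota$-invariant, so by the K\"unneth formula it has the
form $(\eta,\eta)$ for some $\eta\in H^0(W,T_W)={\mathfrak g}$. Its value at
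$x$ projects to the value of $\eta$ at the base point of $G/\Gamma$. Since
$\Gamma$ is discrete, this vanishes only for $\eta=0$. \qed
\end{say}

\section{Open problems}

All the groups of automorphisms constructed here are discrete subgroups of
connected Lie groups, since they arise as stabilizers of points. We do not
know if this reflects a real restriction.

\begin{ques}
Which countable groups occur as $\Aut^1(X)/\Aut^0(X)$? Can such a group
contain finite subgroups of unbounded order?
\end{ques}

The threefolds of Section \ref{klein.sect} do not decide the second question,
because their automorphism groups are finitely generated and linear.

The structures in Theorem \ref{teich.thm} lie on a real hypersurface in one
particular family. We have not determined the full Kuranishi space of $Y_g$,
so we make no claim about its general point.

\begin{ques}
Is there a closed manifold $Y$ and a nonempty open subset of $\Teich(Y)$ in
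which the general point is dense?
\end{ques}

Lastly, $X_1$ and $X_2$ are not K\"ahler by Theorem \ref{kahler.thm}, and
Theorem \ref{teich.thm} rests on the same construction. Our methods give no
information about the following.

\begin{ques}
Let $(Y,J)$ be a compact K\"ahler manifold with trivial automorphism group. Is
the map $\Kur(Y,J)\to\Teich(Y)$ injective near the base point?
\end{ques}

\end{document}
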